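\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}

\begin{document}
\title{Spin manifolds with large orbits and strong rigidity of the elliptic genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the elliptic genus of a closed spin manifold equals its signature if a compact Lie group acts with cohomogeneity at most three, or with vanishing homogeneity rank. The number three is optimal. This answers a question of Dessai for all cohomogeneity one manifolds. For an arbitrary action, we bound the order of the pole of the elliptic genus.
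\end{abstract}

\section{Introduction}

In 1990, Hirzebruch and Slodowy [13] found a remarkable property of homogeneous spin manifolds. The elliptic genus $\Phi(M)$ of a closed oriented manifold $M$ of dimension $n=4k$ is a modular function, and its expansion at the $\widehat A$-cusp is
\begin{equation}
\Phi_0(M)=q^{-n/16}\Big(\widehat A(M)-\widehat A(M,T_{\mathbb C}M)q^{1/2}+\cdots\Big)
=q^{-n/16}\sum_{j\geq0}a_j(M)q^{j/2}.
\end{equation}
When $M$ is spin, the $a_j(M)$ are indices of twisted Dirac operators. It is proved in [13] that if $M$ is also a homogeneous space of a compact connected Lie group, then
\begin{equation}
\Phi(M)=\sign(M).
\end{equation}
Equivalently, $a_j(M)=0$ for all $j\neq n/8$. One then says that the elliptic genus of $M$ is \emph{strongly rigid}.

Such homogeneous spaces have nonnegative sectional curvature. Dessai [8] asked whether (1.2) holds for every closed spin manifold of nonnegative sectional curvature (see also [11]). He proved the vanishing of the first few $a_j(M)$ under positive curvature and symmetry assumptions. A natural test class is formed by the manifolds of cohomogeneity one. Many of them have nonnegative curvature, by Grove and Ziller [10], and all of them have almost nonnegative curvature, by Schwachh\"ofer and Tuschmann [18]. Their Witten genus is studied in [9]. To our knowledge, (1.2) has not been established for them.

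One purpose of this article is to prove (1.2) for all spin manifolds of cohomogeneity at most three, with no curvature assumption. If $8$ divides $n$, cohomogeneity at most six suffices (Corollary 4.1). The manifold $K3\times\mathbb HP^2$ has cohomogeneity four and violates (1.2).

These statements follow from a result on arbitrary actions. Let a compact connected Lie group $G$ act smoothly on a closed connected spin manifold $M$, with principal isotropy group $H$. Put
\begin{equation}
c=\dim M-\dim G/H,\qquad d=\rk G-\rk H,\qquad \delta=c-d.
\end{equation}
The integer $-\delta$ is the homogeneity rank of the action (cf.\ [17]). Let $s$ be the dimension of the subspace of a Cartan subalgebra that is fixed by the longest element of the Weyl group, and let $r=\min(d,s)$. We prove that (1.2) holds whenever $\delta\leq0$, whatever the cohomogeneity (Theorem 3.2). This covers all smooth projective spherical varieties that are spin. In general (Theorem 3.3),
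\begin{equation}
a_j(M)=0\qquad\text{if}\quad n-8j>\max(\delta,\ \delta+2r-4).
\end{equation}
If $M$ has an invariant metric of nonnegative sectional curvature, the first $\delta$ in the maximum can be replaced by $0$ (Theorem 3.4). This settles further cases of Dessai's question. We do not settle the question for manifolds without symmetry.

As in [13], we combine the rigidity theorem of Bott and Taubes [5] with the fixed point formula for an element of small order. The new step is to localize a second time, along a torus which this element inverts. All normal contributions then cancel (Theorem 3.1). What remains is treated by modular invariance, in the manner of Liu [16], and by averaging over a product of elliptic curves.

\section{Modular invariance and equivariant characteristic classes}

In this section we collect the facts on characteristic classes, theta functions and fixed point formulas that will be used later. Throughout, $M$ is a closed connected spin manifold of dimension $n=4k$, and $i=\sqrt{-1}$.

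\subsection{Characteristic classes}
Let $S$ be a torus with Lie algebra $\mathfrak s$. We use completed $S$-equivariant cohomology with complex coefficients. An integral over a closed $S$-manifold is then a formal power series on $\mathfrak s$.

An even power series $Q(x)$ with $Q(0)\neq0$ defines a multiplicative class $Q(V)$ of real virtual $S$-bundles $V$ of even rank. It is $Q(0)^{\rk V/2}$ times the stable class associated with $Q/Q(0)$. For a bundle with equivariant formal roots $\pm x_j$ it equals $\prod_jQ(x_j)$.

The equivariant Euler class $e(E)$ of a real $S$-bundle $E\to F$ is taken with coefficients in the orientation system of $E$. So $\int_Fe(E)\,\omega$ is defined once $TF\oplus E$ is oriented, even if $F$ is not orientable. If $\rk E$ is odd, then $e(E)=0$.

We need the following standard formula. Let $X$ be an invariant section of $E$ whose zero set is a disjoint union of closed submanifolds $N$. Suppose that the derivative of $X$ maps the normal bundle of each $N$ injectively into $E|_N$, with cokernel $O_N$. Then
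\begin{equation}
\int_Fe(E)\,\omega=\sum_N\int_Ne(O_N)\,\omega|_N,
\end{equation}
for the induced orientations of the bundles $TN\oplus O_N$. Indeed, $e(E)$ is the pull-back of the Thom class by $X$. Near $N$, the section $X$ can be deformed equivariantly to its derivative without creating zeros. The pull-back then becomes the Thom class of the normal bundle times $e(O_N)$.

\subsection{Theta functions and the elliptic genus}
For $\tau$ in the upper half plane, write $q^\alpha=e^{2\pi i\alpha\tau}$. Set
\begin{equation}
f(x,\tau)=\coth\frac x2\,\prod_{m=1}^\infty\frac{(1+q^me^x)(1+q^me^{-x})}{(1-q^me^x)(1-q^me^{-x})},
\end{equation}
\begin{equation}
h(x,\tau)=\frac{q^{-1/8}}{2\sinh\frac x2}\prod_{m=1}^\infty\frac{(1-q^{m-1/2}e^x)(1-q^{m-1/2}e^{-x})}{(1-q^me^x)(1-q^me^{-x})}.
\end{equation}
In terms of the Jacobi theta functions of [7], evaluated at $x/2\pi i$, these are $f=\theta_1/(i\theta)$ and $h=\theta_2/(i\theta)$. The function $f$ is elliptic for the lattice $\Gamma=2\pi i(\mathbb Z+2\tau\mathbb Z)$, and its zeros and poles are simple. From (2.2) we read off
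\begin{equation}
f(-x)=-f(x),\qquad f(x+\pi i)=\frac1{f(x)},\qquad f\Big(\frac{\pi i}2\Big)=-i.
\end{equation}
The transformation laws of $\theta$ and $\theta_1$ give
\begin{equation}
f(x,-1/\tau)=i\,h(\tau x,\tau).
\end{equation}

Let $\E$ and $\HH$ be the multiplicative classes of $xf(x,\tau)$ and $xh(x,\tau)$. If $V$ has even rank $v$, then by (2.5) their components of degree $2m$ satisfy
\begin{equation}
\{\E(V)\}^{(2m)}(-1/\tau)=i^{v/2}\,\tau^{m-v/2}\,\{\HH(V)\}^{(2m)}(\tau).
\end{equation}
By (2.3),
\begin{equation}
\HH(V)=q^{-v/16}\,\widehat A(V)\,(1+\cdots),
\end{equation}
where the dots stand for a series in positive integral powers of $q^{1/2}$.

The elliptic genus and its expansion (1.1) are
$$\Phi(M)=\int_M\E(TM),\qquad \Phi_0(M)=\int_M\HH(TM).$$
Thus $\Phi(M)(-1/\tau)=(-1)^k\Phi_0(M)(\tau)$. We measure the pole of $\Phi_0(M)$ by
\begin{equation}
\nu(M)=\max\{\,n-8j : a_j(M)\neq0\,\},
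\end{equation}
with $\nu(M)=-\infty$ if $\Phi(M)=0$. When finite, $\nu(M)$ is congruent to $n$ modulo $8$.

\begin{lemma}[cf.\ {[12, 13]}]
If $\nu(M)\leq0$, then $\Phi(M)=\sign(M)$.
\end{lemma}

Indeed, $\Phi(M)^2$ is holomorphic on the upper half plane and invariant under $\Gamma_0(2)$. If $\nu(M)\le0$ it is bounded at both cusps, hence constant. The value of $\Phi(M)$ at $q=0$ is $\sign(M)$.

\subsection{Rigidity and the fixed point formula}
The $q$-expansion of $\Phi(M)$ is the index of the signature operator twisted by
$$\bigotimes_{m\geq1}S_{q^m}(T_{\mathbb C}M)\otimes\bigotimes_{m\geq1}\Lambda_{q^m}(T_{\mathbb C}M).$$
If a compact connected group $G$ acts on $M$, denote by $\Phi_g(M)$ the character of this index at $g\in G$.

\begin{theorem}[Bott--Taubes {[5]}; see also {[16]}]
If $M$ is spin, then $\Phi_g(M)=\Phi(M)$ for all $g\in G$.
\end{theorem}

Let $\sigma\in G$ satisfy $\sigma^4=1$, and let $S\subset G$ be a torus commuting with $\sigma$. Over a component $F$ of the fixed set $M^\sigma$ we have
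$$TM|_F=TF\oplus E\oplus U.$$
Here $\sigma=-1$ on $E$, and $U$ is a complex bundle on which $\sigma=i$. The bundle $TF\oplus E$ is oriented. As $\sigma$ preserves the orientation, $\rk E$ and $\dim F$ are even. Let $z_l$ be the equivariant Chern roots of $U$. By (2.4), the fixed point formula of Atiyah, Segal and Singer [3], in the equivariant form of Berline and Vergne [4], reads
\begin{equation}
\Phi_{\sigma\exp\eta}(M)=\sum_F\pm\int_Fe(E)\,\E(TF-E)\prod_lf\Big(z_l+\frac{\pi i}2\Big).
\end{equation}
This is an identity of Taylor series in $\eta\in\mathfrak s$. The signs depend only on orientations.

\section{Vanishing theorems for spin $G$-manifolds}

We keep the notation (1.3) and fix a $G$-invariant metric on $M$. In \S3.1 we prove the cancellation formula. In \S3.2 we estimate the dimensions of the submanifolds occurring in it. The vanishing theorems are deduced in \S3.3 and \S3.4.

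\subsection{A cancellation formula}
Choose a principal homomorphism $SU(2)\to G$ in the sense of Kostant [15]. It is trivial if $G$ is a torus. The centralizer of the image of the diagonal circle is a maximal torus $T$ of $G$. Let $\sigma$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. It inverts this circle, so it normalizes $T$ and acts on $\mathfrak t$ as the longest element of the Weyl group. Write
$$\mathfrak t=\mathfrak a\oplus\mathfrak s,\qquad \mathrm{Ad}(\sigma)|_{\mathfrak a}=-1,\qquad \mathrm{Ad}(\sigma)|_{\mathfrak s}=1,$$
and let $A,S\subset T$ be the corresponding subtori. Then $\dim S=s$, and $S$ commutes with $A$ and with $\sigma$. Since $A$ contains the image of the diagonal circle,
\begin{equation}
\sigma^2\in A,\qquad \sigma^4=1,\qquad \mathfrak g^A=\mathfrak t.
\end{equation}

Each component $Y$ of $M^A$ is orientable and of even dimension. By (3.1), $\sigma^2$ acts trivially on $M^A$. For a component $N$ of $M^A\cap M^\sigma$, let $O_N$ be the normal bundle of $N$ in the component $Y$ of $M^A$ that contains it. The torus $S$ acts on $Y$, $N$ and $O_N$. Orient each $Y$, and hence each $TN\oplus O_N$. Put
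$$v_N=\dim N-\rk O_N=\dim Y-2\rk O_N .$$

\begin{theorem}
There are signs $\varepsilon_N=\pm1$, independent of $\tau$, such that
\begin{equation}
\Phi(M)=\sum_N\varepsilon_N\int_Ne(O_N)\,\E(TN-O_N),
\end{equation}
\begin{equation}
\Phi_0(M)=(-1)^k\sum_N\varepsilon_N\,i^{v_N/2}\int_Ne(O_N)\,\HH(TN-O_N).
\end{equation}
Both are identities of formal power series on $\mathfrak s$. In particular, the right hand sides are constant on $\mathfrak s$.
\end{theorem}

\noindent{\it Proof.} By Theorem 2.1, the left hand side of (2.9) equals $\Phi(M)$. We rewrite the term of a component $F$ of $M^\sigma$.

Choose $a\in\mathfrak a$ generating a dense subgroup of $A$. Its Killing field $X$ is $S$-invariant and has zero set $M^A$. Since $\sigma_*X=-X$, the restriction $X|_F$ is a section of $E$. The zero set of this section is the union of the components $N$ contained in $F$.

Fix such an $N\subset Y$, and let $W$ be the normal bundle of $Y$ in $M$, restricted to $N$. As $\sigma^2$ is trivial on $TY$, we have
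$$W=W^+\oplus W^-\oplus U|_N,$$
where $\sigma=\pm1$ on $W^\pm$, and
\begin{equation}
TF|_N=TN\oplus W^+,\qquad E|_N=O_N\oplus W^-.
\end{equation}
Let $L$ be the derivative of $X$ along $N$. It vanishes on $TY$, and on $W$ it is skew-symmetric and invertible. It commutes with $S$ and anticommutes with $\sigma$. We draw three consequences.

First, $L$ maps $W^+$ isomorphically onto $W^-$. So (2.1) applies to $X|_F$, and the cokernel is $O_N$.

Second, this isomorphism is $S$-equivariant. By (3.4),
$$\E(TF-E)|_N=\E(TN-O_N).$$

Third, $L(-L^2)^{-1/2}$ is an $S$-invariant quaternionic structure on the complex bundle $U|_N$. Hence $U$ has even complex rank, and the odd power sums of the $z_l$ vanish on $N$. By (2.4),
$$f\Big(\frac{\pi i}2+z\Big)f\Big(\frac{\pi i}2-z\Big)=-1=f\Big(\frac{\pi i}2\Big)^2.$$
So $\log\big(f(\frac{\pi i}2+z)/f(\frac{\pi i}2)\big)$ is an odd power series in $z$. It follows that on $N$,
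$$\prod_lf\Big(z_l+\frac{\pi i}2\Big)=(-i)^{\rk_{\mathbb C}U}=\pm1 .$$

Inserting these three facts in (2.9), we get (3.2).

Now replace $\tau$ by $-1/\tau$ in (3.2). The part of the $N$-th term that has degree $l$ on $\mathfrak s$ involves only the component of $\E(TN-O_N)$ of degree $v_N+2l$. By (2.6), it becomes $i^{v_N/2}\tau^l$ times the same expression with $\HH$ in place of $\E$. The factor $\tau^l$ does not depend on $N$, and the left hand side has no part of degree $l>0$. This gives (3.3). $\square$

\subsection{The dimension of the fixed set of $A$}
The next lemma is the linear case of a classical inequality (cf.\ [6, Chap.\ IV] and [17]). We include the short proof.

\begin{lemma}
Let $V$ be an orthogonal representation of a compact Lie group $K$, with cohomogeneity $c$ and principal isotropy group $H$. Let $K^0$ be the identity component of $K$. Then
$$\dim V^{K^0}\leq c-(\rk K-\rk H).$$
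\end{lemma}

\noindent{\it Proof.} After passing to $K^0$ and removing the trivial summand, it suffices to show that $\rk K-\rk H\leq c$ for every representation. We use induction on $\dim V$, the case $V=0$ being clear.

Choose a unit vector $u$ in a line or plane that is invariant under a maximal torus of $K$. Then $\rk K_u\geq\rk K-1$. The normal space to the orbit at $u$ is $\mathbb Ru\oplus V'$. By the slice theorem, $K_u$ acts on $V'$ with cohomogeneity $c-1$ and with principal isotropy group conjugate to $H$. By induction, $\rk K_u-\rk H\leq c-1$. $\square$

\begin{lemma}
Let $Y$ be a component of $M^A$, and let $\rho(Y)$ be the largest dimension of an $S$-orbit in $Y$. Then
\begin{equation}
\rho(Y)\leq r,\qquad \dim Y\leq\delta+2\rho(Y).
\end{equation}
\end{lemma}

\noindent{\it Proof.} Let $p\in Y$ have isotropy group $K$ and slice representation $V$. By (3.1), $\mathfrak k^A=\mathfrak t\cap\mathfrak k$. This abelian algebra contains the Lie algebra of any maximal torus of $K$ through $A$, so its dimension is $\rk K$. It also contains $\mathfrak a$. Hence
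$$(\mathfrak g/\mathfrak k)^A=\mathfrak t/(\mathfrak t\cap\mathfrak k)$$
is the tangent space of the orbit $S\cdot p$, and it has dimension
$$\rho_p=\rk G-\rk K.$$
Since $K$ contains a conjugate of $H$, we have $\rho_p\leq d$. Also $\rho_p\leq\dim S=s$. This proves the first inequality. Moreover,
\begin{equation}
\dim Y=\rho_p+\dim V^A.
\end{equation}

Now choose $p\in Y$ with $\dim K$ minimal. For small $u\in V^A$, the point $\exp_pu$ lies in $Y$ and has isotropy group $K_u\subset K$. By minimality, $K_u\supset K^0$. Thus $V^A\subset V^{K^0}$. The slice representation has cohomogeneity $c$ and principal isotropy group conjugate to $H$. So Lemma 3.1 gives
$$\dim V^A\leq c-(\rk K-\rk H)=c-(d-\rho_p)=\delta+\rho_p.$$
Together with (3.6), this proves the second inequality. $\square$

\subsection{Actions of vanishing homogeneity rank}

\begin{theorem}
If $\delta\leq0$, then $\Phi(M)=\sign(M)$.
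\end{theorem}

\noindent{\it Proof.} Let $p\in N\subset Y$ be fixed by $S$. The $S$-orbits of maximal dimension are dense in $Y$, so the weights of $S$ on $T_pY$ span a space of dimension $\rho=\rho(Y)$. By (3.5), $\dim Y\leq2\rho$. Hence $T_pY$ is a sum of exactly $\rho$ planes, and their weights $w_1,\dots,w_\rho$ are linearly independent. In particular, $p$ is an isolated fixed point of $S$ in $Y$.

The planes are pairwise inequivalent representations of $S$, so each lies in $T_pN$ or in $(O_N)_p$. Put $\kappa_j=1$ in the first case and $\kappa_j=-1$ in the second.

Fix $\tau$ and apply the localization formula [1, 4] to each integral in (3.2). We obtain
\begin{equation}
\Phi(M)(\tau)=\sum_p\pm\prod_{j=1}^{\rho}f\big(w_j(x),\tau\big)^{\kappa_j},\qquad x\in\mathbb C^s.
\end{equation}
Here $p$ runs over the finite set of points fixed by $A$, $S$ and $\sigma$. The weights are regarded as linear forms on $\mathbb C^s$ with integer coefficients, and the signs do not depend on $\tau$. Formula (3.7) is an identity of meromorphic functions on the compact torus $(\mathbb C/\Gamma)^s$.

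We integrate it against the normalized Haar measure of this torus. For a given $p$, the homomorphism
$$(w_1,\dots,w_\rho):(\mathbb C/\Gamma)^s\longrightarrow(\mathbb C/\Gamma)^\rho$$
is onto, since the $w_j$ are independent. So it carries Haar measure to Haar measure. The functions $f$ and $1/f$ have only simple poles and are therefore integrable on $\mathbb C/\Gamma$. They are odd, so their integrals vanish.

By Fubini's theorem, every term of (3.7) with $\rho>0$ is integrable and has integral zero. The terms with $\rho=0$ are the constants $\pm1$. Hence $\Phi(M)(\tau)$ is independent of $\tau$, and it equals its value $\sign(M)$ at $q=0$. $\square$

\subsection{Arbitrary actions}
We first isolate the leading coefficient in (3.3).

\begin{lemma}
Suppose that $\nu=\nu(M)>\delta+2r-4$. Let $\mathcal N$ be the set of components $N$ of $M^A$ that have dimension $\nu$ and are fixed pointwise by $\sigma$. Then, as formal power series on $\mathfrak s$,
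\begin{equation}
0\neq a_{(n-\nu)/8}(M)=\sum_{N\in\mathcal N}\pm\int_N\widehat A(TN).
\end{equation}
\end{lemma}

\noindent{\it Proof.} Compare the coefficients of $q^{-\nu/16}$ in (3.3). The term of $N$ vanishes unless $\rk O_N$ is even. By (2.7), it contributes only if $v_N-\nu$ is a nonnegative multiple of $8$. On the other hand, Lemma 3.2 gives
$$v_N\leq\delta+2r-2\rk O_N<\nu+4-2\rk O_N.$$
So a contributing component has $v_N=\nu$ and $O_N=0$, that is, $N\in\mathcal N$. As $\nu$ is divisible by $4$, we have $i^{\nu/2}=\pm1$. Now (3.8) follows from (2.7). $\square$

\begin{theorem}
For every smooth action of a compact connected Lie group on $M$,
$$\nu(M)\leq\max(\delta,\ \delta+2r-4).$$
\end{theorem}

\noindent{\it Proof.} Suppose not. Then Lemma 3.3 applies, and every $N\in\mathcal N$ has dimension greater than $\delta$. By (3.5), $S$ acts nontrivially on each such $N$. Choose a circle in $S$ that acts nontrivially on all of them, and restrict (3.8) to it.

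We now use the argument of Atiyah and Hirzebruch [2]. Let $t$ be the equivariant parameter of the circle. By the localization formula,
$$\int_N\widehat A(TN)=\sum_P\int_P\widehat A(TP)\prod_j\frac1{2\sinh\frac{x_j+m_jt}2}.$$
Here $P$ runs over the fixed components of the circle in $N$. The $x_j$ are the Chern roots of the normal bundle of $P$, and the $m_j\neq0$ are its weights. Each product is nonempty. So the right hand side is a meromorphic function of $t$ that tends to $0$ as $t\to+\infty$ along the real axis.

By (3.8), a signed sum of these functions is a nonzero constant. This is a contradiction. $\square$

\begin{theorem}
If $M$ has a $G$-invariant metric of nonnegative sectional curvature, then
$$\nu(M)\leq\max(0,\ \delta+2r-4).$$
\end{theorem}

\noindent{\it Proof.} Suppose not. The constant term of (3.8) shows that $\widehat A(N)\neq0$ for some $N\in\mathcal N$, and $\dim N>0$. Being a fixed component of a group of isometries, $N$ is totally geodesic. So it has nonnegative sectional curvature.

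By the proof of Theorem 3.1,
$$TM|_N\cong TN\oplus W^+\oplus W^+\oplus U|_N,$$
with $U|_N$ quaternionic. Let $N'$ be a connected cover of $N$, of degree at most two, on which $W^+$ is orientable. Over $N'$ the bundles $TM$, $W^+\oplus W^+$ and $U$ are spin. Hence $N'$ is spin.

Either $N'$ is flat, or its scalar curvature is nonnegative and positive somewhere. In the first case $\widehat A(N')=0$ by Chern--Weil theory. In the second case $\widehat A(N')=0$ by the Lichnerowicz formula. Both contradict $\widehat A(N)\neq0$. $\square$

\section{Consequences of the vanishing theorems}

In this section we express the results of \S3 in terms of the cohomogeneity, and we discuss their sharpness.

Since $\dim G/H\equiv d\pmod 2$ and $n$ is even, $\delta$ is even. If $\delta\leq0$, Theorem 3.2 applies. Otherwise $\delta\geq2$, and $r\leq d=c-\delta$ gives
\begin{equation}
\delta\leq c,\qquad \delta+2r-4\leq2c-\delta-4\leq2c-6.
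\end{equation}
Recall that $\nu(M)\equiv n\pmod8$ when it is finite. From Theorems 3.2 and 3.3 and Lemma 2.1 we get

\begin{corollary}
If $M$ admits an action of cohomogeneity $c$, then $\nu(M)\leq\max(c,2c-6)$. In particular, $\Phi(M)=\sign(M)$ in each of the following cases:

{\rm(i)} $c\leq3$;

{\rm(ii)} $c\leq6$ and $n\equiv0\pmod8$.
\end{corollary}

If $n\equiv4\pmod8$, then (1.1) has no constant term. So a spin manifold of such a dimension with $c\leq3$ has zero signature. Putting $n=16$ instead, we get

\begin{corollary}
A closed connected spin $16$-manifold of cohomogeneity at most six satisfies
$$\widehat A(M)=\widehat A(M,T_{\mathbb C}M)=0,\qquad \sign(M)=\widehat A(M,\Lambda^2T_{\mathbb C}M).$$
\end{corollary}

The number $s$ vanishes exactly when $-1$ lies in the Weyl group. This means that $G$ is semisimple and has no factor of type $A_l$ $(l\geq2)$, $D_{2l+1}$ or $E_6$. For such groups, Theorem 3.3 becomes

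\begin{corollary}
If $-1$ lies in the Weyl group of $G$, then $\nu(M)\leq c-d$.
\end{corollary}

Theorem 3.4, together with Theorem 3.2 and (4.1), gives more cases of Dessai's question.

\begin{corollary}
Let $M$ have nonnegative sectional curvature, and let $G$ act isometrically with cohomogeneity $c$. Then $\Phi(M)=\sign(M)$ in each of the following cases:

{\rm(i)} $c\leq4$;

{\rm(ii)} $-1$ lies in the Weyl group of $G$ and $c-d\leq7$;

{\rm(iii)} $-1$ lies in the Weyl group of $G$, $c-d\leq11$ and $n\equiv0\pmod8$.
\end{corollary}

By a theorem of Huckleberry and Wurzbacher [14], if a smooth projective variety is spherical under a connected complex reductive group, then a maximal compact subgroup acts on it with $c=d$. So Theorem 3.2 yields

\begin{corollary}
If a smooth projective spherical variety of even complex dimension is spin, then its elliptic genus equals its signature.
\end{corollary}

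\begin{remark}\rm
Let $Sp(3)$ act on $M=(K3)^l\times\mathbb HP^2$ through the last factor. Then $c=\delta=4l$ and $r=0$. Since $\Phi(\mathbb HP^2)=1$ and $\widehat A(K3)=2$, we have $\nu(M)=4l$. So equality holds in Theorem 3.3 and in Corollary 4.3.

The case $l=1$ shows that the bound $c\leq3$ in Corollary 4.1 is optimal, and that the curvature assumption in Corollary 4.4 is needed. The case $l=2$ shows that Corollary 4.1(ii) fails for $c=8$. For $c=7$ and $n\equiv0\pmod8$, Theorems 3.2 and 3.3 give (1.2) unless $d=r=5$. We do not know whether (1.2) holds in that case.
\end{remark}

\end{document}
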